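# A note on the age of the universe and a cosmological term averaged over the past

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz proposed that the cosmological term is half the dark matter density averaged over the past four-volume. Using a differentiated form of this condition, he found numerically that the age of the universe and $w$ are correlated. He found no solution of the condition itself with positive density. We obtain a first integral and settle both questions. For every present dark energy fraction of at least $3/5$, the expansion rate at each past epoch decreases strictly with $w_0$. The age rises from its ΛCDM value to infinity as $w_0$ goes from $-1$ to a critical value, which we enclose explicitly. The undifferentiated condition does have solutions with positive density, and we classify them for any spatial curvature. In flat space their dark energy fraction stays below $3/5$. With a matter era and small curvature, the ratio of dark energy to matter stays below $9/5$. The observed ratio is about $2.2$.

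PACS numbers 98.80.Jk, 98.80.Es, 95.36.+x

## 1 Equations and solutions

### *(i) Basics*

The final Planck results [1] describe a nearly flat universe with a matter fraction $0.315\pm0.007$. Dark energy is thus about twice as abundant as matter, and it is natural to ask whether one determines the other.

In Tseytlin's theory [2] the action is divided by the four-volume, and the cosmological term becomes a spacetime average. Davidson and Rubin [3, 4] studied its cosmology and found that a positive constant $\Lambda$ singles out the Einstein and Eddington–Lemaître universes. Related averages occur in the work of Kaloper and Padilla [5] and of Lombriser [6]. The latter noted that half the mean density of a ΛCDM universe, cut off today, gives 81% of the observed $\Lambda$. In all these works $\Lambda$ is constant.

Katz [7] ended the average at the running cosmic time, so that $\Lambda$ evolves. For a present dark energy fraction $0.728$ he obtained a numerical curve relating the age $t_U$ to $w_0$, with

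$$13.8\lesssim t_U\lesssim 29.5\ \text{Gyr},\qquad -0.993\lesssim w_0\lesssim-0.535 .$$

He left open the true limits of this curve. He also left open whether his integral equation has solutions with positive density, and whether the curve can be made to satisfy it with an average that starts before the big bang. We know of no later work on these questions. They are answered below, and the results are collected in Section 2.

### *(ii) The model and three identities*

Consider a pressure-less FRW universe with curvature constant $k$ and $H=\dot a/a$. Set $\kappa=8\pi G$, $M=\kappa\rho a^3$ and $D=\Lambda a^3-M/2$. The field equations are

$$\dot a^2+k=\frac{M}{3a}+\frac{\Lambda a^2}{3},\qquad \ddot a=\frac{D}{3a^2},\qquad \dot M=-a^3\dot\Lambda. \tag{1.1}$$

Katz's *integral equation* is

$$\Lambda V=\frac12\int_{t_1}^t M\,dt,\qquad V=\int_{t_1}^t a^3\,dt. \tag{1.2}$$

It implies

$$\dot V=a^3,\qquad V\dot\Lambda=-D. \tag{1.3}$$

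We call (1.1) with (1.3) the *relaxed model*. It amounts to adding an arbitrary constant to each integral in (1.2). The numerical curve of [7] belongs to the relaxed model with $k=0$.

From (1.1) and (1.3),

$$\dot D=3H\Lambda a^3-\frac{3a^3D}{2V},\qquad (Ha^3)^{\cdot}=\frac M2+\Lambda a^3-2ka,\qquad (\Lambda V^2)^{\cdot}=V\Big(\frac M2+\Lambda a^3\Big).$$

For $V>0$ we obtain three identities:

$$(DV^{3/2})^{\cdot}=3H\Lambda a^3V^{3/2}, \tag{1.4}$$

$$(M^2\Lambda)^{\cdot}=2MD^2/V, \tag{1.5}$$

$$\dot I=2kaV,\qquad I:=\Lambda V^2-HVa^3+\tfrac16a^6. \tag{1.6}$$

In flat space $I$ is a first integral.

### *(iii) A phase plane*

In (iii)–(v) we take $k=0$ and $H>0$. A prime denotes $d/dN$, where $N=\ln(a/a_0)$. Define

$$z=\frac{\Lambda}{3H^2},\qquad q=\frac{a^3}{HV}.$$

As in [7], $z$ is the dark energy fraction and not the redshift, and $w$ is defined by $\Lambda'=-3(1+w)\Lambda$. Then $H'/H=-\frac32(1-z)$ and

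$$z'=\tfrac12q(1-3z)+3z(1-z),\qquad q'=q\left(\tfrac92-q-\tfrac32z\right), \tag{1.7}$$

$$1+w=q\,\frac{3z-1}{6z}. \tag{1.8}$$

This system is regular at $z=1/3$, where the differential equations of [7] are singular. The density is positive when $z<1$. The invariant line $q=0$ is ΛCDM, the limit $V\to\infty$.

The first integral says that

$$J:=\frac{6I}{a^6}=1+\frac{6(3z-q)}{q^2}\ \propto\ a^{-6}. \tag{1.9}$$

On the line $z=3/5$ we have $z'=\frac25(\frac95-q)$. Hence

$$\text{at } z=\tfrac35,\ q>0,\quad z'\ \text{has the sign of}\ J-1. \tag{1.10}$$

Fix a present value $3/5\le z_0<1$. By (1.8), $w_0$ is an increasing linear function of $q_0$.

### *(iv) The range of $w$*

With $m=1-z$, the system (1.7) reads

$$m'=q\left(1-\tfrac32m\right)-3m(1-m),\qquad q'=q\left(3-q+\tfrac32m\right).$$

The de Sitter point $m=q=0$ is a saddle with eigenvalues $\pm3$. Its unstable curve, the separatrix, has the expansion

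$$q_*(m)=6m+m^2+\tfrac{17}{24}m^3+\tfrac{487}{720}m^4+\dots$$

On the cubic $q=Q_\beta(m):=6m+m^2+\beta m^3$ one finds

$$(q-Q_\beta)'=m^3\left[\tfrac{17}2-12\beta+\left(\tfrac{23}2\beta+2\right)m+\left(\tfrac{11}2\beta-3\beta^2\right)m^2+\tfrac72\beta^2m^3\right].$$

For $0<m\le2/5$ the bracket is positive if $\beta=17/24$ and negative if $\beta=3/2$. The separatrix starts between these two cubics and therefore stays between them. Also,

$$m'\ge q\left(\tfrac12-m\right)\ge q/10\qquad\text{when } q\ge6m,\ 0\le m\le\tfrac25. \tag{1.11}$$

So the separatrix is a graph over the whole interval, and

$$Q_{17/24}(m)<q_*(m)<Q_{3/2}(m),\qquad 0<m\le\tfrac25. \tag{1.12}$$

Write $q_*=q_*(1-z_0)$. We now show that *the solution has a big bang and positive density at all times if and only if $0\le q_0<q_*$.* The case $q_0=0$ is ΛCDM, and four cases remain.

*Case $q_0<0$.* While $z_0\le z\le1$, both $z$ and $|q|$ increase, and $dz/d|q|\ge2/(5|q|+45/2)$. The integral of the right side diverges. So the orbit crosses $z=1$ at finite $q$, and the density becomes negative in the future.

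*Case $q_0>q_*$.* Follow the orbit backwards. It stays above the separatrix while $m>0$. By (1.11), $m$ decreases and $d\ln q/dm\ge-10$, so $q$ is bounded. If $m$ never vanished, (1.11) would make $\int q\,dN$ converge. Then $q$ and $m<q/6$ would tend to zero, and the orbit would be the separatrix. Hence it crosses $m=0$, and the density was negative in the past.

*Case $q_0=q_*$.* Here $m=O(e^{3N})$ as $N\to-\infty$, so $H$ has a finite limit $H_\infty$. There is no big bang.

*Case $0<q_0<q_*$.* The future orbit stays in $1/3<z<1$, because $z'=2/3$ at $z=1/3$ and $z'=-q$ at $z=1$. It is bounded, because $q'<0$ for $q\ge9/2$.

In the past, the orbit stays under the separatrix while $z\ge3/5$, and there $q'/q>0.9$ by (1.12). If it remained there forever, it would tend to the line $q=0$ and hence to the saddle, which is impossible.

So there is a smallest $N_2\le0$ such that $z\ge3/5$ on $[N_2,0]$. At $N_2$ we have $z'\ge0$, and (1.10) gives $J\ge1$. By (1.9), $J>1$ at all earlier times, that is, $q<3z$. Since $z'$ is linear in $q$,

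$$z'\ge\tfrac32z\min\{2-2z,\ 3-5z\}\qquad\text{for } 0\le q\le3z.$$

Consequently

$$0<q<3z<9/5\qquad\text{for all }N<N_2, \tag{1.13}$$

and $z$ and $q$ decay exponentially as $N\to-\infty$. Because $(\ln a^3H^2)'=3z$ and $(\ln V)'=q$, both $a^3H^2$ and $V$ have finite positive limits. There is thus a big bang at a finite time $t_i$, with $a\propto(t-t_i)^{2/3}$. At that time $\Lambda=I/V^2$ is finite and positive.

### *(v) $w$ and the age*

We prove that *at fixed $H_0$ and $z_0$, $H(N_1)$ is strictly decreasing in $q_0\in[0,q_*)$ for every $N_1<0$.* The difficulty is that an increase of $q$ raises $z'$ before the onset of acceleration and lowers it afterwards.

Take $0<q_0<q_*$. Let $(\delta z,\delta q)$ be the derivative of the orbit with respect to $q_0$; it equals $(0,1)$ at $N=0$. Define $\mu$ and $\sigma$ by $\mu(N_1)=\sigma(N_1)=0$ and the adjoint equations

$$\mu'=1+\left(\tfrac32q-3+6z\right)\mu+\tfrac32q\,\sigma,\qquad \sigma'=\tfrac12(3z-1)\mu+\left(2q+\tfrac32z-\tfrac92\right)\sigma .$$

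Then $(\mu\,\delta z+\sigma\,\delta q)'=\delta z$, and so

$$\frac{\partial\ln H(N_1)}{\partial q_0}=-\frac32\int_{N_1}^0\delta z\,dN=-\frac32\,\sigma(0). \tag{1.14}$$

We must show that $\sigma(0)>0$. Put $\epsilon=\frac35-z$, and define a continuous function $g\ge0$ by

$$g=\tfrac5{18}\,\epsilon\,(2+q)\quad(N\le N_2),\qquad g=0\quad(N\ge N_2).$$

With $\zeta=\sigma+g\mu$, the adjoint equations become

$$\mu'=1+A\mu+\tfrac32q\,\zeta,\qquad \zeta'=g+B\zeta+F\mu. \tag{1.15}$$

Here $A$ and $B$ are bounded on $[N_1,0]$, and

$$F=\tfrac12(3z-1)+\left(\tfrac32+\tfrac92z-\tfrac12q\right)g-\tfrac32qg^2+g'.$$

For $N>N_2$, clearly $F>0$. For $N<N_2$, substitution of (1.7) gives

$$F=\tfrac56z\epsilon+q\left[F_1+F_2\,q-\tfrac{25}{216}\epsilon^2q^2\right],$$

$$F_1=\tfrac7{18}-\tfrac13z-\tfrac{25}{54}z^2,\qquad F_2=-\tfrac5{18}\left(2-5z+\tfrac53z^2\right).$$

On the triangle (1.13) we have $F_1\ge1/45$ and

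$$F_1+3zF_2=\tfrac7{18}-2z+\tfrac{100}{27}z^2-\tfrac{25}{18}z^3\ \ge\ \tfrac7{18}-2z+\tfrac{155}{54}z^2\ \ge\ \tfrac7{18}-\tfrac{54}{155}>\tfrac1{45}.$$

By linearity in $q$, it follows that $F_1+F_2q\ge1/45$. The remaining term obeys

$$\tfrac{25}{216}\epsilon^2q^2\le\tfrac{25}{24}(z\epsilon)^2\le\tfrac{25}{24}(0.09)^2<\tfrac1{45}.$$

Hence $F>0$ here too.

In (1.15) the off-diagonal coefficients are positive, the sources are nonnegative, and the source of $\mu$ is positive. So $\mu$ and $\zeta$ are positive for $N>N_1$. Since $\sigma(0)=\zeta(0)$, the claim follows from (1.14).

The age $t_U=\int_{-\infty}^0dN/H$ is therefore strictly increasing in $q_0$. By monotone convergence it tends to infinity as $q_0\to q_*$.

The rate of divergence follows from Hartman's theorem [8]: near a hyperbolic rest point, a $C^2$ planar flow is $C^1$-conjugate to its linear part. The orbit thus spends $-\frac13\ln(q_*-q_0)+O(1)$ e-folds in any fixed small neighbourhood of the saddle, and a bounded time outside it. Inside, $\int m\,dN$ is of the order of the size of the neighbourhood, so $H$ is as close to $H_\infty$ as we please. Hence $t_U\sim-\ln(q_*-q_0)/(3H_\infty)$.

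For the other end of the range, set $H_0=a_0=1$, $y=a^{3/2}$ and $\hat V=q_0V$. Then

$$\ddot y=\tfrac34\Lambda y,\qquad \dot\Lambda=\frac{q_0}{\hat V}\left(\tfrac23\dot y^2-\tfrac32\Lambda y^2\right),\qquad \dot{\hat V}=q_0y^2,\qquad \hat V(t_0)=1 .$$

This system is analytic at the big bang, which is a simple zero of $y$. So $t_U$ is analytic in $q_0$.

At $q_0=0$ we have $y=\sinh u/\sinh u_0$, where $u=\frac32\sqrt{z_0}\,(t-t_i)$ and $\tanh u_0=\sqrt{z_0}$. To first order, $\delta\Lambda(t)=q_0\int_t^{t_0}D\,dt$. The Wronskian of $y$ and its variation then gives

$$\delta t_U=\frac{3}{4\dot y_i^2}\int_{t_i}^{t_0}y^2\,\delta\Lambda\,dt=q_0\,\frac{\sinh^4u_0-u_0\sinh2u_0+2u_0^2}{18z_0\sinh^2u_0}. \tag{1.16}$$

### *(vi) Solutions of the integral equation*

We return to (1.2) and allow any $k$. A *regular start* means that $a$, $\dot a$ and $\rho$ are continuous at $t_1$, with $a_1>0$ and $\rho_1>0$. Then (1.2) forces $D_1=0$, and so $\dot a_1^2+k=\Lambda_1a_1^2$.

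Although (1.3) is singular at $V=0$, integration of (1.4) gives

$$\frac DV=3\int_0^1s^{3/2}\,(H\Lambda)(sV)\,ds,$$

with $V$ as the independent variable. Together with

$$\frac{da}{dV}=\frac{\dot a}{a^3},\qquad \frac{d\dot a}{dV}=\frac{D}{3a^5},\qquad \frac{d\Lambda}{dV}=-\frac{D}{Va^3},$$

this is a regular Volterra system. Picard iteration gives a unique local solution, and setting $M=2(\Lambda a^3-D)$ recovers (1.1) and (1.2).

Let $\Pi=(M^2\Lambda/4)^{1/3}$. By (1.5), $\Pi$ does not decrease while $M>0$. So $M$ cannot vanish while $\Lambda$ is finite, and *the density stays positive*. The inequality of the arithmetic and geometric means gives

$$\dot a^2+k=\frac13\left(\frac M{2a}+\frac M{2a}+\Lambda a^2\right)\ge\Pi\ge\Pi_1=\dot a_1^2+k. \tag{1.17}$$

The first inequality is an equality when $D=0$. Thus $|\dot a|\ge|\dot a_1|$, and the universe never turns around. There are three cases.

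(a) If $\dot a_1=0$, uniqueness gives the Einstein static universe.

(b) If $\dot a_1>0$, then (1.4) gives $D>0$ for $t>t_1$. So $0<\Lambda<\Lambda_1$ and $M<2\Lambda a^3$. The solution exists forever and always accelerates.

(c) If $\dot a_1<0$, then (1.4) gives $D<0$. So $a$ is concave, $\Lambda$ increases and $M$ decreases, and $a$ vanishes at a finite time $t_i$. There $\Lambda$ is finite by (1.2), and $M>0$ by (1.5).

To continue case (c), use conformal time, $d\eta=dt/a$:

$$a_{\eta\eta}=\tfrac16M+\tfrac23\Lambda a^3-ka,\qquad \Lambda_\eta=-\frac{aD}V,\qquad M_\eta=\frac{a^4D}V,\qquad V_\eta=a^4 .$$

These equations are analytic at $a=0$, where $a_\eta=0$ and $a_{\eta\eta}>0$. The solution therefore has a unique analytic continuation into an expanding phase, as the familiar dust cycloid does. Equations (1.2)–(1.6) continue to hold.

While $D<0$ we have $a^3<M/(2\Lambda)<a_1^3$. Since $\dot a\ge|\dot a_1|$, the function $D$ must vanish at some time $t_*>t_i$, with $a_*<a_1$. By (1.4) it is positive ever after, and the solution exists forever as in (b).

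One might instead place $t_1$ at the big bang itself. *An expanding solution with $\rho>0$ then still never decelerates.* Suppose $D\le0$ at some time. By (1.4), $DV^{3/2}$ stays below a negative constant near $t_1$. Then $M\ge-2D$ is at least a constant times $(t-t_1)^{-3/2}$, and the integral in (1.2) diverges.

So only case (c) has a matter era, by which we mean a period of decelerated expansion.

### *(vii) The flat solutions*

For $k=0$ there are exactly two solutions with a regular start, up to rescalings of $a$ and $t$ and a shift of $t$. One is of type (b) and one of type (c). Set $a_1=1$. Then $I=1/6$, and $J=a^{-6}$ during expansion.

The expanding solution starts at $z=1/3$ and has $J<1$ afterwards. By (1.10) it never reaches $z=3/5$.

For the solution of type (c), let $y=-a^{3/2}$ before $t_i$ and $y=a^{3/2}$ afterwards. Then $\dot y>0$ and $\ddot y=\frac34\Lambda y$. With $W=4V\dot y$, the first integral reads

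$$6\Lambda V^2=1-y^4+yW .$$

The whole problem reduces to

$$\frac{dW}{dy}=4y^2+\frac{12\Lambda V^2y}{W}=6y^2+\frac{2y(1-y^4)}{W},\qquad W(-1)=0. \tag{1.18}$$

At $y=1$ one has $z=2/W$.

Just after $t_1$, using $\Lambda_1=\frac49\dot y_1^2$,

$$W-(1-y^4)=(1+y)W-6\Lambda V^2=\tfrac43\dot y_1^2(t-t_1)^2+o\big((t-t_1)^2\big)>0 .$$

As long as $W>1-y^4$ and $y<0$, (1.18) gives $dW/dy>6y^2+2y$. Hence

$$W>1+y^2+2y^3=1-y^4+y^2(1+y)^2 .$$

The inequality $W>1-y^4$ therefore persists, and $W(0)>1$.

On $[0,1]$, $W$ lies above the solution $U$ of the same differential equation with $U(0)=1$. Since $U\ge1$, we have $U\le1+y^2+2y^3$. The Cauchy–Schwarz inequality with weight $2y(1-y^4)$ gives

$$W(1)>3+\int_0^1\frac{2y(1-y^4)}{1+y^2+2y^3}\,dy\ \ge\ 3+\frac{(2/3)^2}{229/180}=3+\frac{80}{229}>\frac{10}3 .$$

So $z<3/5$ at $y=1$.

Before $t_*$ we have $z\le1/3$. Suppose $z$ reaches $3/5$ later. By (1.10), it first does so with $J\ge1$, that is, at $y\le1$. By (1.10) again, it cannot fall back before $y=1$. This is a contradiction, so *$z<3/5$ at all times*.

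The bound is not far from the truth. The first form of (1.18) gives $W(0)\le4/3$. The second then gives $W(1)<4$, so $z>1/2$ at $y=1$.

### *(viii) The effect of curvature*

Consider any solution of type (c), and let $\Omega_k=-k/\dot a^2$. We prove that *if $|\Omega_k(t_*)|\le1/20$, then $\Lambda<\frac95\kappa\rho$ at all times.*

First we control the curvature at other times. Between two moments, one before and one after $t_i$, with the same scale factor $\bar a\le a_*$, the quantity $M+\Lambda\bar a^3$ changes by

$$\int(\bar a^3-a^3)\,\dot\Lambda\,dt\ge0 .$$

So expansion is at least as fast as contraction at equal size, and $t_*-t_i\le t_i-t_1$. Concavity of $a$ gives $V(t_i)\ge a_1^3(t_i-t_1)/4$. Since $M\le M_1$ up to $t_*$, (1.2) gives $\Lambda_*\le8\Lambda_1$, and so $\Pi_*\le2\Pi_1$.

By (1.17), $\dot a^2+k\ge\frac12(\dot a_*^2+k)$ at all times. Therefore

$$\psi^2:=1-\frac{k}{\dot a^2+k}$$

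lies in $[19/21,1]$ if $k\ge0$, and in $[1,21/19]$ if $k<0$. Let $\psi_+^2$ be the upper end of the relevant interval. Then $\chi:=\psi/\psi_+$ lies in $[0.95,1]$.

Introduce

$$x=\frac{\Lambda}{\kappa\rho}=\sinh^2\xi,\qquad n=\frac{\psi_+V\Lambda^{3/2}}{M},\qquad d\theta=\psi_+\sqrt\Lambda\,dt,$$

where $\xi$ has the sign of $\dot a$. Equations (1.1) and (1.3) become

$$n_\theta=\tfrac34-x^2,\qquad 2\xi_\theta=\sqrt3\,\chi-\frac{(x-\frac12)\sinh\xi\cosh\xi}{n}. \tag{1.19}$$

The solution starts at $n=0$, $\xi=-\xi_*$ and begins to accelerate at $\xi=\xi_*$. Here $\sinh^2\xi_*=1/2$, so $\xi_*=0.65847\ldots$

*Contraction.* Here $0<x<1/2$. If $n<\frac56(\frac12-x)$ at some moment, (1.19) gives

$$\left[n-\tfrac56\left(\tfrac12-x\right)\right]_\theta>\tfrac34+x-\tfrac56\sqrt{3x(1+x)}\ \ge0 .$$

The bracket starts at zero, so it never becomes negative. By convexity, $|\sinh\xi\cosh\xi|\le\frac{\sqrt3}2|\xi|/\xi_*$. Hence

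$$2\xi_\theta\ge\sqrt3\,\big(0.95-0.6\,|\xi|/\xi_*\big).$$

*Decelerated expansion.* Here $2\xi_\theta\ge0.95\sqrt3$. Integrating $n_\theta\le3/4$ over both phases gives

$$n(t_*)\le\frac{\sqrt3}2\,\xi_*\left(\frac53\ln\frac{19}7+\frac{20}{19}\right)<1.55 .$$

*Accelerated expansion.* Here $\xi>\xi_*$. Define $\xi_c>0$ by $\sinh^2\xi_c=\sqrt3/2$; then $\xi_c-\xi_*<0.173$. Consider the broken line

$$n=1.55+\tfrac34\big(\min\{\xi,\xi_c\}-\xi_*\big).$$

On its sloping part, $n_\theta\le1/2$ and $2\xi_\theta\ge0.95\sqrt3-0.47/1.55>4/3$, so $n_\theta<\frac34\xi_\theta$. On its horizontal part, $n_\theta<0$. The orbit therefore stays below the line, and $n<1.68$.

At $x=9/5$, (1.19) would now give

$$2\xi_\theta<\sqrt3-\frac{1.3\sqrt{5.04}}{1.68}<0 .$$

So this value is never reached.

## 2 Results and comments

### *(i) Results*

Subsections (iii)–(v) above prove the following.

**Theorem 1.** *In the flat relaxed model, fix $H_0$ and $3/5\le z_0<1$, and put $m=1-z_0$. There is a big bang and the density is always positive if and only if $-1\le w_0<w_*$, where*

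$$6m+m^2+\tfrac{17}{24}m^3<\frac{6z_0(1+w_*)}{3z_0-1}<6m+m^2+\tfrac32m^3 .$$

*On this interval, $H(a)$ is strictly decreasing in $w_0$ for every $a<a_0$. The quantity $H_0t_U$ is an analytic, strictly increasing function of $w_0$, which maps $[-1,w_*)$ onto $[T,\infty)$, where*

$$T=\frac{2\,\mathrm{artanh}\sqrt{z_0}}{3\sqrt{z_0}}$$

*is the ΛCDM value. Near $w_0=-1$,*

$$H_0t_U=T+S(1+w_0)+O\big((1+w_0)^2\big),\qquad S=\frac{z_0/m-3T+\frac92mT^2}{3(3z_0-1)} .$$

*As $w_0\to w_*$, the age diverges like $-\ln(w_*-w_0)/(3H_\infty)$.*

In particular, each age above the ΛCDM value determines exactly one $w_0$. The distance to any given redshift also increases with $w_0$. The formulas give these values:

| $z_0$ | $T$ | $S$ | critical value |
|---|---|---|---|
| 0.728, as in [7] | 0.9907 | 0.255 | $-0.534<w_*<-0.529$ |
| 0.685, as in [1] | 0.9510 | 0.191 | $-0.484<w_*<-0.477$ |

With the value $H_0=70.4\ \mathrm{km\,s^{-1}Mpc^{-1}}$ of [7], the first row gives

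$$t_U\simeq13.76+3.5\,(1+w_0)\ \text{Gyr}.$$

At $w_0=-0.962$ this is $13.9$ Gyr, in agreement with the example plotted there. The end of Katz's curve, at $-0.535$, lies just short of $w_*$. The rapid growth of the age that he noticed is the logarithmic divergence, and there is no maximal age.

Subsections (vi)–(viii) prove the next two statements.

**Theorem 2.** *For any curvature, each regular start determines a unique solution of the integral equation, continued analytically through $a=0$ where necessary. It exists for all later times and has positive density. It is static, or always accelerates, or contracts and passes through exactly one big bang. In the last case the expansion first decelerates and then accelerates forever. An expanding solution with positive density whose average starts at the big bang never decelerates.*

**Theorem 3.** *In flat space there are two solutions of the integral equation with a regular start, up to scalings and time translation. Both have $\Lambda/3H^2<3/5$ at all times. For the one with a matter era, the supremum of $\Lambda/3H^2$ exceeds $1/2$. For any curvature, a solution with a regular start, a matter era, and $|\Omega_k|\le1/20$ at the end of that era has $\Lambda<\frac95\kappa\rho$ at all times.*

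### *(ii) Problems with the model*

The positive-density solutions that were missing in [7] exist, but they contain too little dark energy. In flat space $\Lambda/\kappa\rho$ stays below $3/2$, whereas [1] gives about $2.2$. None of the solutions of Theorem 1 satisfies the integral equation, even with a regular start before the big bang.

Katz suggested that a closed universe would be more natural, but small curvature does not close the gap. The hypothesis of Theorem 3 is generous: [1] gives $\Omega_k=0.001\pm0.002$ today, and in standard cosmology $|\Omega_k|$ was only about $1.3$ times larger when acceleration began.

The prediction $w_0\simeq-0.99$ in [7] is not an independent success. The age used there came from a ΛCDM fit. By Theorem 1, such an age must return $w_0=-1$, up to rounding.

Our own analysis has limits. It concerns homogeneous dust, without radiation or perturbations. The passage through $a=0$ is a mathematical continuation; if it is rejected, the integral equation allows no matter era at all. The constants $3/5$, $9/5$ and $1/20$ are not claimed to be optimal. The observed values quoted above were inferred assuming conserved matter, and we have made no fit to data.

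### *(iii) Conclusion*

The correlation between the age of the universe and $w$ holds rigorously for every dark energy fraction from $3/5$ upwards, and extends to the expansion rate at every past epoch. It belongs to the relaxed model, in which the four-volume present at the big bang is a free parameter. When that volume is fixed by the integral equation, as originally intended, a nearly flat universe with a matter era never reaches the observed proportion of dark energy.
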